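# Sparse submatrix estimation: all bisymmetric norms, sharp constants, and adaptation to the loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Wu determined, up to constant factors, the minimax risk for estimating a sparse submatrix in Gaussian noise under each unitarily invariant norm. We strengthen their theorem in three ways. We find the rate for every norm invariant under signed permutations of rows and columns. We construct one estimator that is rate-optimal for all unitarily invariant norms at once, which answers their question, and we show that no such estimator exists for the larger class. Finally, in the sparse regime, we find the exact asymptotic constant for every unitarily invariant norm whenever one of the two terms in their rate dominates. For the operator norm the risk is $(2+o(1))\,(k\log(p/k)+s\log(m/s))$.

## 1. The problem and previous results

We observe $Y=M+Z\in\mathbb R^{p\times m}$, where $Z$ has independent $N(0,1)$ entries. The mean $M$ lies in the set $\mathcal F$ of matrices with at most $k$ nonzero rows and $s$ nonzero columns, where $1\le k\le p$ and $1\le s\le m$. For a norm on $\mathbb R^{p\times m}$, put
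$$\mathcal R=\inf_{\widehat M}\sup_{M\in\mathcal F}\mathbb E\|\widehat M-M\|^2 .$$
Smaller matrices are padded with zeros, and $|\cdot|_2$ is the Euclidean or Frobenius norm. Let $G$ be a standard Gaussian $k\times s$ matrix, and set
$$r=k\wedge s,\qquad n=k+s,\qquad H=k\log\frac{ep}k+s\log\frac{em}s,$$
$$\omega=\mathbb E\|G\|,\qquad L=\max\{\|A\|:A\in\mathbb R^{k\times s},\ |A|_2\le1\}.$$
The constants $c,C$ and those in $\asymp,\lesssim$ are absolute.

Ma and Wu [1, Theorem 1] proved that for every unitarily invariant norm
$$\mathcal R\asymp\|I_r\|^2n+L^2H. \tag{1}$$
The Frobenius case with $s=m$ was studied earlier by Lounici et al. [2]. The estimator in [1] depends on the norm. Ma and Wu note that one estimator suffices for the Schatten-$q$ norms with $q\in[1,2]$, and they ask about $q\in[2,\infty]$ (Example 1 and Section 6). They also leave aside norms without unitary invariance, such as induced norms.

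To my knowledge, (1) is still the best general result for this problem. The closest other results are these.

- For sparse vectors, the sharp risk $2k\log(p/k)$ and its $\ell_q$ analogues are classical [3, 4].
- For submatrices, sharp results concern detection and support recovery [5–8].
- Niles-Weed and Zadik [9] found the sharp threshold for the Bayes Frobenius risk under sparse rank-one priors.
- Particular induced and mixed norms have been treated under a different constraint, namely sparsity within each row [10, 11].

## 2. New results

Call a norm **bisymmetric** if $\|PXP'\|=\|X\|$ for all signed permutation matrices $P,P'$. This class contains all unitarily invariant norms, all induced $\ell_u\to\ell_v$ norms, and all entrywise and mixed $\ell_u(\ell_v)$ norms. Define
$$\rho_1=\max\{\|A\|:A\in\mathbb R^{k\times s},\text{ every row has Euclidean length}\le1\},$$
and define $\rho_2$ in the same way with columns.

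**Theorem 1 (all bisymmetric norms).** For all dimensions and every bisymmetric norm,
$$\mathcal R\asymp\omega^2+\rho_1^2\log\frac{ep}k+\rho_2^2\log\frac{em}s .$$

This contains (1). For unitarily invariant norms, Section 3 shows that
$$\omega\asymp\|I_r\|\sqrt n,\qquad\rho_1=L\sqrt k,\qquad\rho_2=L\sqrt s. \tag{2}$$
Section 4.3 evaluates the formula for all induced $\ell_u\to\ell_v$ norms.

**Theorem 2 (one estimator).** There is an estimator $\widehat M$, depending only on $Y,k,s$, such that for every unitarily invariant norm
$$\sup_{M\in\mathcal F}\big(\mathbb E\|\widehat M-M\|^2\big)^{1/2}\le\Big(1+C(n/H)^{1/6}\Big)\big(\omega+L\sqrt{2H}\big).$$
Since $n\le H$, it attains (1) for all these norms simultaneously, in all dimensions.

**Theorem 3 (sharp constants).** Consider any sequence of dimensions and unitarily invariant norms with $n\to\infty$ and $n=o(H)$. Then
$$(1-o(1))\max\{\omega,L\sqrt{2H}\}\le\sqrt{\mathcal R}\le(1+o(1))(\omega+L\sqrt{2H}).$$
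Hence $\mathcal R\sim2L^2H$ if $\omega=o(L\sqrt H)$, and $\mathcal R\sim\omega^2$ if $L\sqrt H=o(\omega)$. The estimator of Theorem 2 attains both constants.

The condition $n=o(H)$ holds whenever $p/k\to\infty$ and $m/s\to\infty$. For the Schatten-$q$ norm, $L=r^{(1/q-1/2)_+}$, so Theorem 3 gives
$$\mathcal R\sim\begin{cases}2\,r^{(2/q-1)_+}H&\text{if }r^{2/\max(q,2)}\,n/H\to0,\\ (\mathbb E\|G\|_{S_q})^2&\text{if }r^{2/\max(q,2)}\,n/H\to\infty.\end{cases}$$
The operator norm always falls in the first case, so there $\mathcal R\sim2H$.

**Theorem 4 (a limit to adaptation).** Let $s=k\ge2$ and $p=m=k^2$. For every estimator there is a bisymmetric norm for which
$$\sup_{M\in\mathcal F}\mathbb E\|\widehat M-M\|^2\ge c\,\frac{\sqrt k}{\log k}\,\mathcal R .$$

As in [1], our estimators use $k$ and $s$ and search exhaustively. When $\omega\asymp L\sqrt H$, Theorem 3 determines $\sqrt{\mathcal R}$ only within a factor $2+o(1)$.

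## 3. Preliminaries

We use the following standard facts.

- **Gaussian concentration** [12]. Let $g$ be a standard Gaussian vector. If $\mathbb P(g\in D)\ge1/2$, then $\mathbb P(\operatorname{dist}(g,D)>u)\le e^{-u^2/2}$. If $\varphi$ is 1-Lipschitz, then $\operatorname{Var}\varphi(g)\le1$ and $\mathbb P(\varphi(g)>\mathbb E\varphi(g)+u)\le e^{-u^2/2}$.
- **Sudakov–Fernique** [12]. If two centered Gaussian processes satisfy $\mathbb E(X_\iota-X_{\iota'})^2\le\mathbb E(X'_\iota-X'_{\iota'})^2$ for all indices, then $\mathbb E\sup X\le\mathbb E\sup X'$.
- **Fano.** Suppose $N$ laws have Kullback–Leibler divergence at most $\kappa$ from a common law. Then a uniformly chosen one is identified with probability at most $(\kappa+\log2)/\log N$.
- **Matrix facts** [13]. For every $A$ there is an orthogonal $U$ such that the rows of $UA$ have equal length (Schur–Horn). The diagonal matrix $\Sigma(A)$ of ordered singular values is 1-Lipschitz in $A$ for $|\cdot|_2$ (Mirsky). Unitarily invariant norms satisfy $\|BXB'\|\le\|B\|_{\rm op}\|X\|\|B'\|_{\rm op}$.

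For a set $Q$ of cells, $X_Q$ denotes $X$ with the entries outside $Q$ set to zero. If $\Phi$ is convex and invariant under sign changes of rows and columns, then averaging over the signs outside $I$ and $J$ gives
$$\Phi(X_{I\times J})\le\Phi(X). \tag{3}$$

Fix a bisymmetric norm and let
$$\mathcal T=\{t\in\mathbb R^{k\times s}:\langle t,A\rangle\le\|A\|\text{ for all }A\in\mathbb R^{k\times s}\}.$$
This set is closed under signed permutations and under zeroing rows or columns. Write $t_a$ for row $a$ of $t$ and $t^b$ for column $b$. By duality,
$$\rho_1=\max_{\mathcal T}\sum_a|t_a|_2,\qquad\rho_2=\max_{\mathcal T}\sum_b|t^b|_2,\qquad L=\max_{\mathcal T}|t|_2. \tag{4}$$
Choosing row signs gives $\|G\|\ge\sum_a|\langle t_a,G_a\rangle|$ for each $t\in\mathcal T$, and similarly for columns. Hence
$$L\le\rho_i\le\sqrt{\pi/2}\;\omega,\qquad i=1,2. \tag{5}$$

A *placement* $\sigma=(i_1,\dots,i_k;j_1,\dots,j_s)$ is a list of distinct rows and distinct columns. Write $X[\sigma]=(X_{i_aj_b})_{a,b}$. Let $A_\sigma$ be the $p\times m$ matrix with entry $A_{ab}$ at $(i_a,j_b)$ and zeros elsewhere. By (3),
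$$\langle t_\sigma,X\rangle\le\|X[\sigma]\|\le\|X\|\qquad(t\in\mathcal T). \tag{6}$$
Given $k$ disjoint classes of $n_1$ rows and $s$ disjoint classes of $n_2$ columns, a *transversal* is a placement with $i_a$ in row class $a$ and $j_b$ in column class $b$, for all $a,b$.

**Proof of (2).** The formulas for $\rho_1,\rho_2$ follow from Schur–Horn. Monotonicity and averaging of singular values give
$$\|I_r\|\,\|G\|_{S_1}/r\le\|G\|\le\|I_r\|\,\|G\|_{\rm op}.$$
Now use $\mathbb E\|G\|_{\rm op}\le\sqrt k+\sqrt s$ and $ks\lesssim(\mathbb E|G|_2)^2\le\mathbb E\|G\|_{S_1}\,\mathbb E\|G\|_{\rm op}$. ∎

## 4. Proof of Theorem 1

### 4.1 Upper bound

Define the norm $N(X)=\max_\sigma\|X[\sigma]\|$, with the maximum over all placements. The comparison in the next lemma is modeled on the usual proof of Chevet's inequality [14].

**Lemma 5.** $\mathbb EN(Z)\lesssim\omega+\rho_1\sqrt{\log(ep/k)}+\rho_2\sqrt{\log(em/s)}$.

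*Proof.* **Reduction to transversals.** Put $n_1=\lceil p/k\rceil$ and $n_2=\lceil m/s\rceil$. Enlarge $Z$ to a standard Gaussian $kn_1\times sn_2$ matrix; this can only increase $N(Z)$. Partition its rows uniformly at random into $k$ classes of size $n_1$. Independently, partition its columns into $s$ classes of size $n_2$.

Fix a placement $\sigma$. Each of its rows shares its class with no other row of $\sigma$ with the same probability, namely
$$\prod_{j=1}^{k-1}\Big(1-\frac{n_1-1}{kn_1-j}\Big)\ge(1-1/k)^{k-1}\ge e^{-1}.$$
The same bound holds for columns. Zero all rows and columns of $Z[\sigma]$ that do share a class. The average of the resulting matrix over the partitions is $\gamma Z[\sigma]$ with $\gamma\ge e^{-2}$.

The surviving rows and columns extend to a transversal. By (3) and convexity, $N(Z)$ is therefore at most $e^2$ times the average, over partitions, of the maximum over transversals. So, for any fixed partitions,
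$$\mathbb EN(Z)\le e^2\,\mathbb E\max_{t\in\mathcal T,\ \sigma\text{ transversal}}X_{t,\sigma},\qquad X_{t,\sigma}=\langle t,Z[\sigma]\rangle .$$

**Comparison.** With independent standard Gaussians $g_i,g'_j$, independent of $G$, define
$$X'_{t,\sigma}=\langle t,G\rangle+\sum_a|t_a|_2\,g_{i_a}+\sum_b|t^b|_2\,g'_{j_b}.$$
For two indices $(t,\sigma)$ and $(\tilde t,\tilde\sigma)$,
$$\begin{aligned}\mathbb E(X_{t,\sigma}-X_{\tilde t,\tilde\sigma})^2&=|t-\tilde t|_2^2+2\sum_{(a,b):\,i_a\ne\tilde i_a\text{ or }j_b\ne\tilde j_b}t_{ab}\tilde t_{ab}\\&\le|t-\tilde t|_2^2+\sum_{a:\,i_a\ne\tilde i_a}(|t_a|_2^2+|\tilde t_a|_2^2)+\sum_{b:\,j_b\ne\tilde j_b}(|t^b|_2^2+|\tilde t^b|_2^2)\\&\le\mathbb E(X'_{t,\sigma}-X'_{\tilde t,\tilde\sigma})^2.\end{aligned}$$
By Sudakov–Fernique, it suffices to bound the expected maxima of the three terms of $X'$. The first equals $\omega$.

Consider the second. For $u,x\ge0$ we have $\mathbb P(g>u+x)\le e^{-u^2/2}\,\mathbb P(g>x)$. So the maximum of $n_1$ standard Gaussians is stochastically dominated by $\sqrt{2\log n_1}+|g|$. The classes are independent, and hence the second term contributes at most
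$$\rho_1\big(\sqrt{2\log n_1}+1\big)+\mathbb E\max_{\mathcal T}\sum_a|t_a|_2\big(|g_a|-\mathbb E|g_a|\big).$$
By symmetrization, the last expectation is at most $2\,\mathbb E\max_{\mathcal T}\sum_a|t_a|_2\,g_a$. This is at most $2\omega$ by Sudakov–Fernique, because $\big||t_a|_2-|\tilde t_a|_2\big|\le|t_a-\tilde t_a|_2$. The third term is bounded in the same way. ∎

Let $\widehat M$ be a measurable minimizer of $N(Y-M')$ over $M'\in\mathcal F$. Then $N(\widehat M-M)\le2N(Z)$. The support of $\widehat M-M$ is covered by four disjoint rectangles of size at most $k\times s$, so $\|\widehat M-M\|\le8N(Z)$. Since $N$ is $L$-Lipschitz, $\mathbb EN(Z)^2\le(\mathbb EN(Z))^2+L^2$. Lemma 5 and (5) now give the upper bound.

### 4.2 Lower bound

Give the entries of a fixed $k\times s$ block independent $N(0,\tau^2)$ priors. The posterior law of $M$ is a translate of the law of $\tau(1+\tau^2)^{-1/2}G$. By symmetry and convexity, $\mathbb E\|G+B\|\ge\omega$ for every fixed $B$. Letting $\tau\to\infty$ gives the classical bound
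$$\mathcal R\ge\omega^2. \tag{7}$$

For the row term, put $n_1=\lfloor p/k\rfloor$. If $n_1<16$, then (5) and (7) suffice. Otherwise choose $t\in\mathcal T$ with $\sum_a|t_a|_2=\rho_1$. Let $A$ have rows $t_a/|t_a|_2$, with zero rows where $t_a=0$.

Take $M=\lambda A_\sigma$, where $\lambda^2=\log n_1$ and $\sigma$ is a uniform transversal with class sizes $n_1$ and $n_2=1$. Draw $\sigma'$ from the posterior given $Y$, and put $M'=\lambda A_{\sigma'}$. The row classes carry independent experiments, so Fano's inequality gives
$$\mathbb P(i'_a=i_a)\le\frac{\lambda^2/2+\log2}{\log n_1}\le\frac34 .$$
The pairs $(Y,M)$ and $(Y,M')$ have the same law. By (6), every estimator satisfies
$$2\,\mathbb E\|\widehat M-M\|\ge\mathbb E\|M-M'\|\ge\mathbb E\langle t_\sigma,M-M'\rangle=\lambda\sum_a|t_a|_2\,\mathbb P(i'_a\ne i_a)\ge\frac{\lambda\rho_1}4 .$$
Thus $\mathcal R\gtrsim\rho_1^2\log(ep/k)$. Transposing gives the column term. ∎

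### 4.3 Example: induced norms

For the $\ell_u\to\ell_v$ norm, $1\le u,v\le\infty$, the set $\mathcal T$ is the convex hull of the matrices $yx^\top$ with $|y|_{v^*}\le1$ and $|x|_u\le1$. Stars denote conjugate exponents. By (4),
$$\rho_1=k^{1/v}s^{(1/2-1/u)_+},\qquad\rho_2=k^{(1/v-1/2)_+}s^{1/u^*}.$$
Chevet's inequality [14] says that, for symmetric bounded sets $K,K'$,
$$\mathbb E\sup_{y\in K,\,x\in K'}y^\top Gx\asymp \sup_{K'}|x|_2\;\mathbb E\sup_K\langle g,y\rangle+\sup_K|y|_2\;\mathbb E\sup_{K'}\langle g,x\rangle .$$
Also $\mathbb E|g|_v\asymp k^{1/v}\sqrt{v\wedge\log(ek)}$ in $\mathbb R^k$. Theorem 1 therefore gives, uniformly in $u,v$,
$$\mathcal R\asymp\rho_1^2\Big[\big(v\wedge\log(ek)\big)+\log\frac{ep}k\Big]+\rho_2^2\Big[\big(u^*\wedge\log(es)\big)+\log\frac{em}s\Big].$$

## 5. Proof of Theorem 2

As in [1], we select a submatrix outside which the data look like noise. Our test is norm-free. It also has an additive structure that lets us delete falsely selected rows and columns at almost no cost.

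### 5.1 The estimator

On $\mathbb R^{k\times s}$ put $f(A)=|\Sigma(A)-\mathbb E\Sigma(G)|_2$. This function is 1-Lipschitz and invariant under row and column permutations. Each singular value of $G$ has variance at most 1, and $\|\mathbb E\Sigma(G)\|\le\omega$. So for every unitarily invariant norm,
$$\mathbb Ef(G)\le\sqrt n,\qquad\|A\|\le\omega+Lf(A). \tag{8}$$

A *box* is a pair $(I,J)$ of row and column sets with $|I|\le k$ and $|J|\le s$. Intersection and inclusion of boxes are componentwise. The cells of a box are $I\times J$, and $Q\setminus S$ denotes a difference of cell sets. For $Q=(I,J)$ and $S=(I',J')$, put
$$w(Q,S)=2|I\setminus I'|\log\frac{ep}k+2|J\setminus J'|\log\frac{em}s\le2H,\qquad\operatorname{size}(Q)=\frac{|I|}k+\frac{|J|}s .$$

For $X\in\mathbb R^{p\times m}$, define $\psi_{Q,S}(X)$ as follows. Embed the rows and columns of $Q$ in a $k\times s$ array. Fill the cells of $Q\setminus S$ with the entries of $X$, and fill all other cells with fresh independent standard Gaussians. Then $\psi_{Q,S}(X)$ is the expectation of $f$ over these Gaussians. It does not depend on the embedding, and it is 1-Lipschitz in $X$. Put
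$$\Delta(Q,S)=\min\big\{\psi_{Q,S}(Y-A):\ A\text{ supported on }Q\setminus S,\ |A|_2^2\le w(Q,S)\big\}$$
and $\Delta(S)=\max_Q\Delta(Q,S)$.

Let $\theta=(n/H)^{1/6}$ and $\mu=\theta\sqrt H$. The estimator is
$$\widehat M=Y_{\widehat S},\qquad\widehat S\in\operatorname*{arg\,min}_{S\text{ a box}}\ \{\Delta(S)+\mu\operatorname{size}(S)\}.$$

### 5.2 Analysis

Fix a unitarily invariant norm and a box $S_0=(I_0,J_0)$, of size exactly $k\times s$, that contains the support of $M$. For $S=(I,J)$ put
$$\delta(S)=\frac{|I\setminus I_0|}k+\frac{|J\setminus J_0|}s=\operatorname{size}(S)-\operatorname{size}(S\cap S_0)\le2 .$$
Fix $x\ge0$ and let $\xi=2\sqrt n+x$. There are $2^n$ sub-boxes of $S_0$, and
$$\sum_Qe^{-w(Q,S_0)/2}\le2^n\Big(1+\frac k{ep}\Big)^p\Big(1+\frac s{em}\Big)^m\le3^n.$$
Since $6\le e^2$, it follows that
$$2^n\sum_Q\exp\Big(-\tfrac12\big(\sqrt{w(Q,S_0)}+\xi\big)^2\Big)\le e^{-x^2/2}. \tag{9}$$

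**Step 1: few false rows and columns are selected.** We claim that, with probability at least $1-e^{-x^2/2}$,
$$\Delta(Q,S')\le\Delta(Q\cap S_0,S')+\xi+1\quad\text{for all boxes }Q\text{ and all }S'\subset S_0. \tag{10}$$
Fix $Q$ and $S'$. The cells $Q\setminus S'$ are the disjoint union of $(Q\cap S_0)\setminus S'$ and $Q\setminus S_0$. Moreover,
$$w(Q,S')=w(Q\cap S_0,S')+w(Q,S_0). \tag{11}$$
Condition on $Y_{S_0}$, and let $A_1$ attain the minimum in $\Delta(Q\cap S_0,S')$. For $z$ supported on $Q\setminus S_0$, put
$$\varphi(z)=\psi_{Q,S'}(Y_{S_0}-A_1+z).$$
This function is 1-Lipschitz. By the definition of $\psi$, its standard Gaussian mean is exactly $\Delta(Q\cap S_0,S')$. Its variance is at most 1. By Cantelli's inequality, the set
$$D=\{z:\varphi(z)\le\Delta(Q\cap S_0,S')+1\}$$
has Gaussian measure at least $1/2$.

Now $Y_{Q\setminus S_0}=Z_{Q\setminus S_0}$ is standard Gaussian and independent of $Y_{S_0}$. So, except with probability at most $\exp(-\frac12(\sqrt{w(Q,S_0)}+\xi)^2)$, it lies within distance $\sqrt{w(Q,S_0)}+\xi$ of $D$. In that case there is an $A_2$ supported on $Q\setminus S_0$ with
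$$|A_2|_2^2\le w(Q,S_0),\qquad\varphi(Y_{Q\setminus S_0}-A_2)\le\Delta(Q\cap S_0,S')+1+\xi .$$
The matrices $A_1$ and $A_2$ have disjoint supports. By (11), $A_1+A_2$ is admissible for $\Delta(Q,S')$. The union bound (9) proves (10).

Observe that $\Delta(Q\cap S_0,S\cap S_0)=\Delta(Q\cap S_0,S)$ and $\Delta(Q\cap S_0,S_0)=\mathbb Ef(G)$. Thus (10) implies
$$\Delta(S\cap S_0)\le\Delta(S)+\xi+1\ \text{ for all }S,\qquad\Delta(S_0)\le\sqrt n+\xi+1\le2\xi .$$
Comparing $\widehat S$ with $\widehat S\cap S_0$, and then with $S_0$, gives
$$\delta(\widehat S)\le(\xi+1)/\mu,\qquad\Delta(\widehat S)\le2\xi+2\mu. \tag{12}$$

**Step 2: the missed signal.** Identify matrices supported on $S_0$ with $k\times s$ matrices. For $S'\subset S_0$, let
$$b(S')=\mathbb Ef(G+M_{S_0\setminus S'})=\mathbb E\,\psi_{S_0,S'}(Y).$$
By concentration and a union bound, with probability at least $1-e^{-x^2/2}$ we have $b(S')\le\psi_{S_0,S'}(Y)+\xi$ for all $S'\subset S_0$. The Lipschitz property also gives
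$$\psi_{S_0,\widehat S\cap S_0}(Y)=\psi_{S_0,\widehat S}(Y)\le\Delta(S_0,\widehat S)+\sqrt{2H}.$$
Together with (12), this yields
$$b(\widehat S\cap S_0)\le\sqrt{2H}+2\mu+3\xi. \tag{13}$$

**Step 3: the error for each fixed box.** Fix $S=(I,J)$ and put $B=M_{S_0\setminus S}$, so that $Y_S-M=Z_S-B$. Let $U=(I\cup I_0)\times(J\cup J_0)$ have size $k'\times s'$. Then
$$\frac{k's'}{ks}\le1+\delta(S)+\frac{\delta(S)^2}4\le1+2\delta(S).$$
By Jensen's inequality, $\mathbb E\|Z_S-B\|\le\mathbb E\|Z_U-B\|$. The matrix $Z_U-B$ equals $k's'/(ks)$ times the average of $Z_Q-B_Q$ over all $k\times s$ boxes $Q$ inside $U$.

For each such $Q$, permute rows and columns so as to carry $Q$ onto $S_0$ while fixing $Q\cap S_0$. Then apply (3) to $\Phi(X)=\mathbb E\|Z_{S_0}+X\|$, followed by (8):
$$\mathbb E\|Z_Q-B_Q\|=\mathbb E\|Z_{S_0}+B_Q\|\le\mathbb E\|Z_{S_0}+B\|\le\omega+L\,b(S\cap S_0).$$

Finally, $\|Z_S-B\|$ is $L$-Lipschitz in $Z$, and $w(S,S_0)\le2H\delta(S)$. By concentration and (9), with probability at least $1-e^{-x^2/2}$, every box $S$ satisfies
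$$\|Y_S-M\|\le(1+2\delta(S))\big(\omega+L\,b(S\cap S_0)\big)+L\big(\sqrt{2H\delta(S)}+\xi\big). \tag{14}$$

**Conclusion.** Since $1\le\sqrt n=\theta^3\sqrt H$, we have $\xi\le(2+x)\theta^3\sqrt H$. By (12), $\delta(\widehat S)\le\min\{2,(3+x)\theta^2\}$. Insert these bounds and (13) into (14). With probability at least $1-3e^{-x^2/2}$,
$$\|\widehat M-M\|\le\big(1+C(1+x)\theta\big)\big(\omega+L\sqrt{2H}\big).$$
The estimator does not depend on $x$. Integrating this tail bound and using Minkowski's inequality proves the theorem. ∎

## 6. Proof of Theorem 3

By Theorem 2 and (7), it remains to prove $\sqrt{\mathcal R}\ge(1-o(1))L\sqrt{2H}$.

We plant a matrix just below the threshold at which its rows can be located. That alone is not enough, because an estimator of small operator norm can be dense and might correlate with many candidate locations at once. To exclude this, we split the planted columns into groups and show that the rows stay hidden even when one group is revealed.

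Write $H=H_1+H_2$ for the row and column terms. We may pass to subsequences and transpose, so it suffices to treat two cases:

- **(A)** $H_2=o(H)$.
- **(B)** $H_1/H$ and $H_2/H$ have positive limits, and $s\to\infty$.

Fix $\varepsilon\in(0,1)$ and put $n_1=\lfloor p/k\rfloor$. In case (A), put $n_2=1$ and $s'=s$. In case (B), put $n_2=\lfloor m/s\rfloor$, and let $s'\le s$ be the order of a Hadamard matrix, with $s'/s\to1$. Such orders exist: Kronecker products give all orders $2^a12^b$, and $\log12/\log2$ is irrational.

Set
$$h_1=k\log n_1,\qquad h_2=s'\log n_2,\qquad h=h_1+h_2,\qquad\lambda^2=2(1-\varepsilon)h.$$
Since $n=o(H)$, we have $h\sim H$, and $h_1/h$ is eventually bounded away from zero. Fix an integer $d$ such that eventually $h_2/d\le\varepsilon h_1/2$. In case (A) take $d=1$.

**Step 1: the planted matrix.** We construct three objects:

- a matrix $W\in\mathbb R^{k\times s'}$ whose rows all have squared length $1/k$;
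- a number $L'\sim L$ such that $t=L'W\in\mathcal T$;
- a partition $J_1,\dots,J_d$ of $[s']$.

They will satisfy, uniformly in $l\le d$, $I\subset[k]$ and $J\subset[s']$,
$$\tfrac12\lambda^2|W_{I\times J}|_2^2-h_1x-h_2y\le-\tfrac12\varepsilon h_1x+o(h),\qquad x=\frac{|I|}k,\quad y=\frac{|J\setminus J_l|}{s'}. \tag{15}$$

The set $\mathcal T$ is now orthogonally invariant. By (4), it contains a diagonal matrix of Frobenius norm $L$ with decreasing nonnegative entries. Keep its first $s'$ columns. The result has Frobenius norm $L'\ge L\sqrt{s'/s}$. Divide it by $L'$, and multiply on the left by an orthogonal matrix that equalizes the row lengths. This gives a matrix $W_0$ whose columns are orthogonal. In case (A), take $W=W_0$. Then (15) follows from $|W_{I\times J}|_2^2\le x$ and $h_2=0$.

In case (B), let $W=W_0DK/\sqrt{s'}$, where $K$ is a Hadamard matrix and $D$ is diagonal with independent random signs. Row lengths are unchanged. Every column has squared length $1/s'$, because the columns of $W_0$ are orthogonal. Each $W_{ab}$ is a Rademacher sum of variance $1/(ks')$, so $\mathbb EW_{ab}^4\le3/(ks')^2$. Fix signs for which $\sum_{a,b}W_{ab}^4\le3/(ks')$.

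Assign the columns independently and uniformly to $d$ groups. By Cauchy–Schwarz,
$$\mathbb E\sum_{a,l}\Big|\sum_{b\in J_l}W_{ab}^2-\frac1{kd}\Big|\le\Big(kd\sum_{a,b}W_{ab}^4\Big)^{1/2}\le\sqrt{3d/s'}=o(1).$$
Fix a partition that achieves this bound. Then
$$|W_{I\times J}|_2^2\le\min\{x,\ y+x/d+o(1)\}.$$
Hence $h|W_{I\times J}|_2^2\le h_1x+h_2y+h_2x/d+o(h)$, and (15) follows from the choice of $d$.

**Step 2: the rows stay hidden.** Let $M=\lambda W_\sigma$, where $\sigma$ is a uniform transversal of $k$ row classes of size $n_1$ and $s'$ column classes of size $n_2$. Let $\mathcal G_l$ be the $\sigma$-field generated by $Y$ and $(j_b)_{b\in J_l}$. Put $P_l(a,i)=\mathbb P(i_a=i\mid\mathcal G_l)$. We claim that, for each $l$,
$$\frac1k\sum_a\mathbb E\,P_l(a,i_a)\to0. \tag{16}$$
The proof combines the planting trick [15] with conditioning on the noise in the planted block, an idea used in [9, 16].

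Condition on $(j_b)_{b\in J_l}$, and let $\pi$ be the resulting prior. Put
$$\ell_{\sigma'}=\exp\big(\lambda\langle W_{\sigma'},Y\rangle-\lambda^2/2\big),\qquad\bar\ell=\sum_{\sigma'}\pi(\sigma')\ell_{\sigma'}.$$
The posterior weight of $\sigma'$ is $\pi(\sigma')\ell_{\sigma'}/\bar\ell$. Since $\bar\ell$ is the density of $Y$ relative to pure noise, $\mathbb P(\bar\ell\le e^{-\sqrt h})\le e^{-\sqrt h}$.

Suppose $\sigma'$ agrees with $\sigma$ exactly on the row indices $I$ and the column indices $J$. The placements with this property have prior mass at most $e^{-h_1x-h_2y}$. For each of them, integrating out the noise outside the planted block gives
$$\mathbb E\big[\ell_{\sigma'}\mid\sigma,Z[\sigma]\big]=\exp\Big(\tfrac12\lambda^2|W_{I\times J}|_2^2+\lambda\langle W_{I\times J},Z[\sigma]\rangle\Big).$$
With probability at least $1-2^ne^{-2n}\to1$, all the inner products on the right are at most $2\sqrt n$. Note that $\lambda\sqrt n=o(h)$.

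Fix $\zeta>0$. On this event, (15) gives
$$\mathbb E\Big[\sum_{\sigma':\,|I|\ge\zeta k}\pi(\sigma')\ell_{\sigma'}\ \Big|\ \sigma,Z[\sigma]\Big]\le2^n\exp\big(-\tfrac12\varepsilon\zeta h_1+o(h)\big).$$
By Markov's inequality and the lower bound on $\bar\ell$, the posterior mass of $\{|I|\ge\zeta k\}$ tends to zero in probability. The left side of (16) is the expectation of $|I|/k$ for a posterior draw. Since $\zeta$ is arbitrary, (16) follows.

**Step 3: no estimator correlates with the signal.** Fix $\eta\in(0,1)$. Call row $a$ *good* if $P_l(a,i_a)\le\eta$ for all $l$. By (16) and Markov's inequality, the expected fraction of good rows tends to 1.

Let $T$ be $t_\sigma$ with the rows that are not good set to zero. By (6), $\langle T,X\rangle\le\|X\|$ for every $X$. Since the rows of $W$ have equal length,
$$\mathbb E\langle T,M\rangle=(1-o(1))\lambda L .$$
Write $T=\sum_lT_l$, where $T_l$ keeps the columns $j_b$ with $b\in J_l$. Then
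$$\mathbb E[T_l\mid\mathcal G_l]=B_l\,t\,C_l ,$$
where $B_l\in\mathbb R^{p\times k}$ and $C_l\in\mathbb R^{s'\times m}$ are given by
$$B_l(i,a)=\mathbb P(i_a=i,\ a\text{ good}\mid\mathcal G_l),\qquad C_l(b,j)=\mathbf 1\{b\in J_l,\ j_b=j\}.$$

Every entry of $B_l$ is at most $\eta$. Indeed, it is at most $P_l(a,i)$, and it vanishes when $P_l(a,i)>\eta$. The columns of $B_l$ have disjoint supports, and each sums to at most 1. Hence $\|B_l\|_{\rm op}\le\sqrt\eta$. Also $\|C_l\|_{\rm op}\le1$.

Let $\widehat M$ be any estimator with finite risk. It is $\mathcal G_l$-measurable for every $l$, so
$$\mathbb E\langle T,\widehat M\rangle=\sum_l\mathbb E\langle t,B_l^\top\widehat MC_l^\top\rangle\le d\sqrt\eta\;\mathbb E\|\widehat M\|\le d\sqrt\eta\,\big(\mathbb E\|\widehat M-M\|+\lambda L\big).$$
Combining this with $\|\widehat M-M\|\ge\langle T,M-\widehat M\rangle$ gives
$$(1+d\sqrt\eta)\,\mathbb E\|\widehat M-M\|\ge\big(1-d\sqrt\eta-o(1)\big)\lambda L .$$
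The $o(1)$ term does not depend on the estimator. Take the limit along the sequence, then let $\eta\to0$, and finally let $\varepsilon\to0$. ∎

## 7. Proof of Theorem 4

Suppose that, for every bisymmetric norm, the maximal risk of $\widehat M$ is at most $\kappa$ times the minimax risk. We show that $\kappa\gtrsim\sqrt k/\log k$.

By Theorem 1, the Frobenius minimax risk is at most $Ck^2$. Taking $M=0$ gives
$$\mathbb E_0|\widehat M|_2^2\le C\kappa k^2. \tag{17}$$

For $A\in\{\pm1\}^{k\times k}$, padded with zeros, define
$$\|X\|_A=k^{-1}\max_{P,P'}\langle PAP',X\rangle ,$$
where $P,P'$ range over signed permutation matrices. This is a bisymmetric seminorm. By (3), $\|X\|_A\ge\max_{i,j}|X_{ij}|/k$, so it is a norm. The variable $\|Z\|_A$ is a maximum of at most $(2p)^{2k}$ standard Gaussians. The estimator $Y$ therefore shows that the minimax risk for this norm is at most $Ck\log k$.

Let $M=\tau A_\sigma$ with $\tau=k^{-1/4}$. Here $A$ is a uniform sign matrix, and $\sigma$ is an independent uniform transversal with all classes of size $k$. We have $\langle M-\widehat M,M\rangle\le\tau k\|M-\widehat M\|_A$. Apply the hypothesis for each $A$ and average:
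$$\tau^2k^2\le\tau k\sqrt{C\kappa k\log k}+\mathbb E\langle\widehat M,M\rangle. \tag{18}$$

Let $V(Y)$ be the prior average of $M\exp(\langle M,Y\rangle-|M|_2^2/2)$, and let $M'$ be an independent copy of $M$. Then
$$\mathbb E\langle\widehat M,M\rangle=\mathbb E_0\langle\widehat M,V\rangle,\qquad\mathbb E_0|V|_2^2=\mathbb E\big[\langle M,M'\rangle e^{\langle M,M'\rangle}\big].$$
The numbers $a$ and $b$ of rows and columns common to $M$ and $M'$ are independent $\mathrm{Bin}(k,1/k)$ variables. Given them, $\langle M,M'\rangle$ is $\tau^2$ times a sum of $ab$ independent signs. Using $b\tau^4\le1$ and $a\le e^{a/2}$,
$$\mathbb E_0|V|_2^2=\mathbb E\big[ab\,\tau^2\tanh(\tau^2)\cosh(\tau^2)^{ab}\big]\le\tau^4\,\mathbb E\big[ab\,e^{ab\tau^4/2}\big]\le\tau^4\,\mathbb Eb\;\mathbb Ee^a\le e^{e-1}\tau^4 .$$
By Cauchy–Schwarz and (17), $\mathbb E\langle\widehat M,M\rangle\le C\sqrt\kappa\,k\tau^2$. So (18) becomes
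$$k^{3/2}\le C\sqrt\kappa\,\big(k^{5/4}\sqrt{\log k}+k^{1/2}\big),$$
which gives $\kappa\gtrsim\sqrt k/\log k$. ∎
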